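\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{W_{\mathrm{BJ}}}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}_{\mathrm{BJ}}}

\title{A sharp Moser--Trudinger inequality for the Born--Jordan distribution and the existence of its optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension $d=2$ the Born--Jordan distribution of a finite-energy signal belongs to $L^p$ for every $p\in[2,\infty)$, but it is generically unbounded. We find the sharp inequality that replaces the missing $L^\infty$ bound: on sets of finite measure, $\exp(\alpha|\W f|)$ has bounded integral over the unit ball of $L^2(\R^2)$ if and only if $\alpha\le2$. At the endpoint we compute the exact level at which compactness is lost, namely $16e^{2-2\gamma}$, where $\gamma$ is Euler's constant. It follows that optimizers exist on every set containing a large ball, while every set of positive measure has a compact subset of positive measure on which they do not. We also determine the optimal $L^p$ concentration, on any set, up to an error that vanishes as $p\to\infty$.
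\end{abstract}

\tableofcontents

\section{Introduction}

A quadratic time-frequency distribution describes how the energy of a signal is spread over phase space, and the uncertainty principle limits how strongly it can concentrate. For the Wigner distribution the sharp global $L^p$ bounds are due to Lieb \cite{Lie90}. The existence of optimizers on a prescribed set was proved in \cite{NRT} for the ambiguity function and in \cite{SST25} for the Wigner distribution. This article concerns the following average of Wigner-type distributions, which is used to damp interference terms \cite{BDO}.

\begin{definition}
The \emph{Born--Jordan distribution} of $f,g\in L^2(\R^d)$ is $\W(f,g)=\int_0^1W_\tau(f,g)\,d\tau$, where
\[
W_\tau(f,g)(x,\xi)=\int_{\R^d}e^{-2\pi i\xi\cdot y}f(x+\tau y)\overline{g(x-(1-\tau)y)}\,dy .
\]
We write $\W f=\W(f,f)$, and $L_{p,\Omega}=\sup_{\|f\|_2=1}\|\W f\|_{L^p(\Omega)}$ for $\Omega\subseteq\R^{2d}$.
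\end{definition}

Stra, Svela and Trapasso \cite{SST26} discovered that the finiteness of $L_{p,\Omega}$ is governed by the Sobolev exponent $p_*(d)=2d/(d-2)$. Their results in the plane include the following.

\begin{theorem}[$d=2$, \cite{SST26}]\label{thm:SST}
Let $\Omega\subset\R^4$ be measurable with $0<|\Omega|<\infty$. For $1\le p<\infty$ the functional $f\mapsto\|\W f\|_{L^p(\Omega)}$ is sequentially weakly continuous on $L^2(\R^2)$, and $L_{p,\Omega}$ is attained. Moreover $L_{p,\Omega}\asymp p$ as $p\to\infty$, and $L_{\infty,\Omega}=\infty$.
\end{theorem}

For $d\ge3$ the bound at $p_*(d)$ was then established by Wang \cite{Wan26}, and for $d=1$ one has $L_{\infty,\Omega}=\pi$ \cite{SST25}. The plane is therefore the only case without a critical inequality in the Lebesgue scale. The same happens for the Sobolev embedding. There the critical theory consists of the exponential bound of Trudinger \cite{Tru}, its sharp endpoint form due to Moser \cite{Mos}, and the work of Carleson and Chang \cite{CC}, who computed the concentration level and deduced the existence of optimizers.

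The estimate $L_{p,\Omega}\lesssim p$ already gives exponential integrability of $\W f$ with a small exponent. Our aim is to prove the Born--Jordan counterparts of the theorems of Moser and of Carleson and Chang. To our knowledge neither was available.

\subsection{Main results}

From now on $d=2$, all sets are measurable, and $\gamma$ is Euler's constant.

\begin{definition}
For $\Omega\subset\R^4$ with $0<|\Omega|<\infty$, the \emph{critical functional} and its optimal value are
\[
J_\Omega(f)=\int_\Omega\bigl(e^{2|\W f|}-1\bigr)\,dz,\qquad \M_\Omega=\sup_{\|f\|_2\le1}J_\Omega(f).
\]
We also set $K_*=16\,e^{2-2\gamma}=37.26\ldots$
\end{definition}

\begin{theorem}[Sharp exponential integrability]\label{thm:MT}
There is an absolute constant $C$ such that
\[
\int_{\R^4}\bigl(e^{2|\W f|}-1-2|\W f|\bigr)\,dz\le C\qquad\text{whenever }\|f\|_{L^2(\R^2)}\le1 .
\]
In particular $\M_\Omega<\infty$ when $|\Omega|<\infty$. The growth is optimal on every set: if $|\Omega|>0$ and $\Phi\ge0$ is a Borel function with $e^{-2t}\Phi(t)\to\infty$ as $t\to\infty$, then $\sup_{\|f\|_2=1}\int_\Omega\Phi(|\W f|)=\infty$.
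\end{theorem}

The next theorem is the central one. It measures exactly how much the functional can gain from blow-up.

\begin{theorem}[Concentration level]\label{thm:level}
For every $\Omega\subseteq\R^4$ with $0<|\Omega|\le\infty$,
\[
\lim_{H\to\infty}\ \sup_{\|f\|_2\le1}\int_{\Omega\cap\{|\W f|>H\}}e^{2|\W f|}\,dz=K_* .
\]
\end{theorem}

\begin{theorem}[Existence and nonexistence of optimizers]\label{thm:opt}
Let $0<|\Omega|<\infty$.
\begin{enumerate}
\item One has $\M_\Omega\ge K_*$, and $\M_\Omega\to K_*$ as $|\Omega|\to0$. If $\M_\Omega>K_*$, then every maximizing sequence is relatively compact in $L^2(\R^2)$, and $\M_\Omega$ is attained.
\item There is an absolute constant $R_0$ such that $\M_\Omega>K_*$ whenever $\Omega$ contains a ball of radius $R_0$.
\item $\Omega$ contains a compact set $\Omega'$ of positive measure such that $\M_{\Omega'}=K_*$ and $\M_{\Omega'}$ is not attained.
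\end{enumerate}
\end{theorem}

For comparison, Moser's supremum is attained on every bounded planar domain \cite{Flu}. We do not know whether $\M_\Omega$ is attained when $\Omega$ is a small ball.

Theorem \ref{thm:level} also turns the estimate $L_{p,\Omega}\asymp p$ into an asymptotic formula that does not depend on $\Omega$.

\begin{corollary}\label{cor:Lp}
For every $\Omega\subseteq\R^4$ with $0<|\Omega|\le\infty$ one has $(2e/p)^pL_{p,\Omega}^p\to K_*$ as $p\to\infty$. Equivalently,
\[
L_{p,\Omega}=\frac p{2e}+\frac{1-\gamma+2\log2}{e}+o(1).
\]
\end{corollary}

Table \ref{tab} collects the resulting picture.

\begin{table}[ht]
\centering
\caption{The supremum of $\int_\Omega\Phi(|\W f|)$ over $\|f\|_2\le1$, for $d=2$ and $0<|\Omega|<\infty$.}\label{tab}
\begin{tabular}{lll}
\toprule
$\Phi(t)$ & supremum & reference\\
\midrule
$t^p$, $1\le p<\infty$ & finite, attained; $\sim K_*(p/2e)^p$ as $p\to\infty$ & \cite{SST26}, Corollary \ref{cor:Lp}\\
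$e^{2t}-1$ & finite, at least $K_*$; attainment depends on $\Omega$ & Theorems \ref{thm:MT} and \ref{thm:opt}\\
$e^{\alpha t}-1$, $\alpha>2$ & infinite & Theorem \ref{thm:MT}\\
\bottomrule
\end{tabular}
\end{table}

The proofs start from a factorization of $\W$ through a linear transform along half-lines. Blow-up takes place in $x$ and in $\xi$ at two independent scales, and we control it by a two-parameter version of the argument of Adams \cite{Ada}. A product structure in $x$ and $\xi$ also appears in Wang's Gaussian estimates \cite{Wan26}.

For Theorem \ref{thm:level} we cannot symmetrize $f$, since the transform is oscillatory. We show instead that $e^{2|\W f|}$ is essentially dominated by a function of $x$ times a function of $\xi$ on each slice. Each factor is then estimated by the logarithmic Hardy--Littlewood--Sobolev inequality, through the duality with Onofri's inequality found in \cite{Bec,CL}. Rearranging star-shaped kernels is an idea from the affine inequalities of \cite{HL,Cai}, and Steiner symmetrization of determinant functionals was used in \cite{Chr}. The compactness argument follows Lions \cite{Lio}; see \cite{ST26} for a related gap criterion in the Cohen class.

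Section \ref{sec:not} lists the tools we quote. Theorems \ref{thm:MT} and \ref{thm:level} and Corollary \ref{cor:Lp} are proved in Sections \ref{sec:prel} and \ref{sec:main}, and Theorem \ref{thm:opt} in Section \ref{sec:att}. Appendix \ref{sec:quant} gives a consequence for Born--Jordan operators.

\section{Notation and known facts}\label{sec:not}

Unlabelled norms are $L^2$ norms, and $S^1$ carries arc length. We write $T_xf(y)=f(y-x)$, $M_\xi f(y)=e^{2\pi i\xi\cdot y}f(y)$ and $\pi(z)=T_xM_\xi$ for $z=(x,\xi)$. The unitary dilations are $D_\lambda f(y)=\lambda f(\lambda y)$. A star denotes symmetric decreasing rearrangement. A \emph{simple} function takes finitely many values and vanishes outside a set of finite measure.

We have the covariance $\W(\pi(z)f)=T_z\W f$. Each $W_\tau(f,g)$ is the image of $f\otimes\bar g$ under a unitary map, so $\|\W(f,g)\|\le\|f\|\|g\|$. By Fatou's lemma, a bound for the integral of a nonnegative lower semicontinuous function of $|\W f|$ therefore extends from simple $f$ to all $f\in L^2$.

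We quote three results.
\begin{enumerate}[label=(F\arabic*)]
\item The Radon transform $\mathcal R$ is bounded from $L^{3/2}(\R^2)$ to $L^3(S^1\times\R)$ \cite{OS}. By duality, $\mathcal R^*h(x)=\int_{S^1}h(\theta,x\cdot\theta)\,d\theta$ is bounded from $L^{3/2}$ to $L^3$.
\item An integral $\int_{\R^n}\prod_if_i(l_i(y))\,dy$, with $f_i\ge0$ on $\R$ and $l_i$ linear forms, does not decrease when all $f_i$ are replaced by $f_i^*$. Finitely many planar sets of finite measure can be made to converge in measure to centred discs by one sequence of Steiner symmetrizations. Riesz's inequality gives $\|\rho*g\|\le\|\rho^**g^*\|$ for $\rho,g\ge0$. See \cite{BLL}.
\item Every bounded, compactly supported probability density $\rho$ on $\R^2$ satisfies \cite{Bec,CL}
\[
\int\rho\log\rho+2\iint\rho(x)\rho(x')\log|x-x'|\,dx\,dx'\ge-1-\log\pi .
\]
\end{enumerate}
We also use two elementary asymptotic formulas:
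\begin{align}
\frac1{2\pi}\int_{|y|<R}\frac{dy}{|y||y-x|}&=\log\frac{4R}{|x|}+o(1)&&\text{as }|x|/R\to0,\label{eq:ell}\\
\int_r^\infty\Bigl(\frac1{2\pi}\int_{S^1}e^{2\pi it\xi\cdot\theta}\,d\theta\Bigr)\frac{dt}t&=-\log(\pi r|\xi|)-\gamma+o(1)&&\text{as }r|\xi|\to0.\label{eq:bes}
\end{align}
The first follows in elliptic coordinates: over the ellipse $|y|+|y-x|<2R$ the normalized integral equals $\operatorname{arccosh}(2R/|x|)$. The second is the classical expansion of $\int_a^\infty J_0(t)\,dt/t$.

\section{Proofs}

\begin{definition}
For $z=(x,\xi)\in\R^4$ and $\theta\in S^1$ let
\[
Xf(z)(\theta)=\int_0^\infty f(x+r\theta)e^{-2\pi ir\xi\cdot\theta}\,dr,\qquad Nf(z)=\|Xf(z)\|_{L^2(S^1)} .
\]
Given $\Lambda\ge1$ and $j,k\in\Z$, a set $E\subset\R^4$ is a \emph{$(\Lambda,j,k)$-box} if $E\subseteq A\times\R^2$ with $|A|\le\Lambda e^{2j}$, and every slice $\{\xi:(x,\xi)\in E\}$ has measure at most $\Lambda e^{-2k}$.
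\end{definition}

\subsection{Preliminary lemmas: factorization and level-set estimates}\label{sec:prel}

\begin{lemma}\label{lem:ray}
Let $|g|\le\one_Y$, where $2|Y|=e^{2u}$. Then
\[
\sup_zNg(z)\le e^u,\qquad \bigl\|N\one_Y(\cdot,0)\bigr\|_{L^6}\le Ce^{4u/3},\qquad \sup_x\|Ng(x,\cdot)\|_{L^6}\le Ce^{2u/3}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $l(\theta)$ be the measure of $\{r>0:x+r\theta\in Y\}$. Since $l(\theta)^2\le2\int_0^\infty\one_Y(x+r\theta)\,r\,dr$, we have $\int l^2\le e^{2u}$. This is the first bound.

Next, $N\one_Y(\cdot,0)^2\le\mathcal R^*[(\mathcal R\one_Y)^2]$. By (F1) the $L^3$ norm of the right side is at most $C\|\mathcal R\one_Y\|_3^2\le C|Y|^{4/3}$. This is the second bound.

Finally put $g_\theta(r)=g(x+r\theta)\one_{r>0}$ and $h(\theta,\sigma)=|\widehat{g_\theta}(\sigma)|^2$, so that $Ng(x,\cdot)^2=\mathcal R^*h$. The Hausdorff--Young inequality gives $\|h\|_{3/2}^{3/2}\le\int\|g_\theta\|_{3/2}^3\,d\theta\le\int l^2\le e^{2u}$. The third bound now follows from (F1).
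\end{proof}

\begin{lemma}\label{lem:fact}
If $f,g$ are simple, or bounded and exponentially decaying, then
\[
\W(f,g)(z)=\int_{S^1}Xf(z)(\theta)\,\overline{Xg(z)(-\theta)}\,d\theta .
\]
In particular $|\W(f,g)|\le Nf\,Ng$.
\end{lemma}

\begin{proof}
In the definition of $\W$ write $y=t\theta$, $r=\tau t$ and $r'=(1-\tau)t$. Then $dy\,d\tau=dr\,dr'\,d\theta$, and the integrand splits into a function of $r$ times a function of $r'$. Fubini's theorem applies because $N|f|(x,0)$ and $N|g|(x,0)$ are finite.
\end{proof}

For the rest of this subsection $f\neq0$ is simple and $\|f\|\le1$. Its layer-cake decomposition is a finite sum $f=\sum_ic_ig_i$, where $c_i>0$, $g_i=\one_{Y_i}f/|f|$, and the $Y_i$ are nested level sets of $|f|$. Define $u_i$ by $2|Y_i|=e^{2u_i}$ and put
\[
a(u)=e^u\sum_{u_i>u}c_i .
\]
Then $e^{-u}a(u)$ is the decreasing rearrangement of $|f|$ evaluated at $e^{2u}/2$, so $\|a\|_{L^2(\R)}=\|f\|\le1$.

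For integers $j\le k$ let $\psi_{jk}(u)=\exp(-\frac13\operatorname{dist}(u,[j,k]))$ and $\kappa_{jk}=\psi_{jk}+\psi_{jk}'$. Since $(e^u\psi_{jk})'=e^u\kappa_{jk}$,
\begin{equation}\label{eq:U}
U_{jk}:=\sum_ic_ie^{u_i}\psi_{jk}(u_i)=\int_\R a\,\kappa_{jk}\,du .
\end{equation}
The function $\kappa_{jk}$ is positive and equals $1$ on $(j,k)$. Outside this interval it has integral $6$ and squared $L^2$ norm $10/3$. Hence
\begin{equation}\label{eq:Ubound}
U_{jk}^2\le k-j+10/3,\qquad\text{and in particular}\qquad U_{jj}<2 .
\end{equation}

\begin{lemma}\label{lem:cover}
The set $\{Nf>2\}$ is covered by sets $E_{jk}$, indexed by the pairs $j<k$ with $U_{jk}>2$, such that $E_{jk}$ is a $(C,j,k)$-box and $Nf\le U_{jk}$ on $E_{jk}$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
Let
\begin{align*}
A_j&=\Bigl\{x:\sum_{u_i\le j}c_iN\one_{Y_i}(x,0)>e^{-j/3}\sum_{u_i\le j}c_ie^{4u_i/3}\Bigr\},\\
B_k(x)&=\Bigl\{\xi:\sum_{u_i>k}c_iNg_i(x,\xi)>e^{k/3}\sum_{u_i>k}c_ie^{2u_i/3}\Bigr\}.
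\end{align*}
Lemma \ref{lem:ray} and Chebyshev's inequality give $|A_j|\le Ce^{2j}$ and $|B_k(x)|\le Ce^{-2k}$. Suppose that $j\le k$, $x\notin A_j$ and $\xi\notin B_k(x)$. Using $Ng_i\le e^{u_i}$ for $j<u_i\le k$, we obtain $Nf(x,\xi)\le U_{jk}$.

The set $A_j$ is empty for very negative $j$, and $B_k(x)$ is empty for large $k$. We may therefore define
\[
j(x)=\sup\{j:x\notin A_m\ \forall m\le j\}\in\Z\cup\{\infty\},\qquad
k(z)=\inf\{k:\xi\notin B_m(x)\ \forall m\ge k\}\in\Z\cup\{-\infty\}.
\]
If $k(z)\le j(x)$, then $Nf(z)\le U_{mm}<2$ for any integer $m$ between them. Otherwise $z$ belongs to $E_{jk}=\{j(x)=j,\ k(z)=k\}$ for some integers $j<k$. On this set $Nf\le U_{jk}$, $x\in A_{j+1}$ and $\xi\in B_{k-1}(x)$.
\end{proof}

Put $\delta_{jk}=k-j-U_{jk}^2\ge-10/3$. Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:cell}
\int_{E_{jk}}e^{2(Nf)^2}\le Ce^{-2\delta_{jk}},
\end{equation}
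so we need to count the pairs with small $\delta_{jk}$. For $\lambda\ge1$ let $\mathcal P_\lambda$ be the set of pairs $j<k$ with $U_{jk}>2$ and $\delta_{jk}\le\lambda$. Call such a pair \emph{long} if $k-j\ge100\lambda$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item If $(j,k)\in\mathcal P_\lambda$ and $n=k-j$, then $\sqrt n\,U_{mm}\le6+10\sqrt\lambda$ for all $m\in\Z$.
\item Two long pairs in $\mathcal P_\lambda$ satisfy $|j-j'|+|k-k'|\le300\lambda$.
\item $\#\mathcal P_\lambda\le C\lambda^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j,k)\in\mathcal P_\lambda$ and $I=[j,k]$. Since $U_{jk}/\sqrt n\ge1-\lambda/n$, expanding the square gives $\|a-\kappa_{jk}/\sqrt n\|^2\le(10/3+2\lambda)/n$. Therefore
\begin{equation}\label{eq:near}
\|a-\one_I/\sqrt n\|\le5\sqrt{\lambda/n}.
\end{equation}
Pairing with $\kappa_{mm}$ proves (i).

For (ii), let the two intervals $I,I'$ have lengths $n\le n'$, and put $\eta=\|\one_I/\sqrt n-\one_{I'}/\sqrt{n'}\|^2$. By \eqref{eq:near}, $\eta\le100\lambda/n\le1$. We have $n\ge|I\cap I'|=(1-\eta/2)\sqrt{nn'}$. Hence $n'\le4n$ and $\sqrt{n'}-\sqrt n\le\eta\sqrt{n'}/2$. The intervals overlap, so
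\[
|j-j'|+|k-k'|=|I\triangle I'|=(\sqrt{n'}-\sqrt n)^2+\eta\sqrt{nn'}\le3\eta n\le300\lambda .
\]

For (iii), there are $O(\lambda^2)$ long pairs by (ii). For each fixed $n\ge1$, the Cauchy--Schwarz inequality gives
\[
\sum_jU_{j,j+n}^2\le(n+6)\int a^2\sum_j\kappa_{j,j+n}\le Cn^2 .
\]
Thus at most $Cn^2$ pairs of length $n$ have $U_{jk}>2$. Now sum over $n<100\lambda$.
\end{proof}

Combining \eqref{eq:cell} with Lemma \ref{lem:count}(iii) and summing over the values of $\lfloor\delta_{jk}\rfloor$, we obtain the following.

\begin{corollary}\label{cor:exp}
If $f$ is simple and $\|f\|\le1$, then $\int_{\{Nf>2\}}e^{2(Nf)^2}\le C$. The sets $E_{jk}$ with $(j,k)\notin\mathcal P_\lambda$ contribute at most $Ce^{-\lambda}$ to this integral.
\end{corollary}

\subsection{Proofs of the main theorems}\label{sec:main}

\subsubsection{A concentrating family and the sharp exponent}

Let $\mu(x)=\pi^{-1}(1+|x|^2)^{-2}$, the optimizer of (F3). Its potential satisfies
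\[
V(x):=-\int\mu(x')\log|x-x'|\,dx'=-\tfrac12\log(1+|x|^2),\qquad\int\mu V=-\tfrac12 .
\]

\begin{lemma}\label{lem:bubble}
Put $\ell_\varepsilon=\log(4\pi^{-1}e^{-\gamma}\varepsilon^{-2})$. There are unit vectors $f_\varepsilon\in L^2(\R^2)$ such that, as $\varepsilon\to0$ and locally uniformly in $(x,\xi)$,
\[
\W f_\varepsilon(\varepsilon x,\varepsilon\xi)=\ell_\varepsilon+1+2V(x)+2V(\xi)+o(1).
\]
\end{lemma}

\begin{proof}
Let $v=\mu*|\cdot|^{-1}$ and $m=\hat\mu$. The function $v$ is bounded, and $v(y)=|y|^{-1}+O(|y|^{-2})$ at infinity. Also $m(y)=2\pi|y|K_1(2\pi|y|)$, with $K_1$ the modified Bessel function, so $m(0)=1$ and $|m|+|\nabla m|\le Ce^{-|y|}$. Define
\[
F_\varepsilon(y)=(2\pi)^{-1/2}\varepsilon^{-1}v(y/\varepsilon)\,m(\varepsilon y).
\]
For $(x,\xi)$ in a bounded set, splitting the integral at $r=1/\varepsilon$ gives, uniformly in $\theta$,
\begin{align*}
\sqrt{2\pi}\,XF_\varepsilon(\varepsilon x,\varepsilon\xi)(\theta)
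&=\int_0^\infty v(x+r\theta)\,m\bigl(\varepsilon^2(x+r\theta)\bigr)e^{-2\pi i\varepsilon^2r\xi\cdot\theta}\,dr\\
&=\int_0^{1/\varepsilon}v(x+r\theta)\,dr+\int_\varepsilon^\infty m(r\theta)e^{-2\pi ir\xi\cdot\theta}\,\frac{dr}r+o(1).
\end{align*}
Both integrals equal $\log(1/\varepsilon)+O(1)$. Their means over $\theta$ are found by integrating \eqref{eq:ell} and \eqref{eq:bes} against $\mu$; the remainders are dominated by logarithms, which are $\mu$-integrable. The means are
\[
\log(4/\varepsilon)+V(x)+o(1)\qquad\text{and}\qquad-\log(\pi\varepsilon)-\gamma+V(\xi)+o(1).
\]
The deviation from the mean is bounded, so Lemma \ref{lem:fact} yields
\[
\W F_\varepsilon(\varepsilon x,\varepsilon\xi)=\bigl(\ell_\varepsilon+V(x)+V(\xi)\bigr)^2+o(\ell_\varepsilon).
\]
The same splitting, followed by integration of \eqref{eq:ell} and \eqref{eq:bes} against $\mu\otimes\mu$, gives
\[
\|F_\varepsilon\|^2=\frac1{2\pi}\int_{|y|<1/\varepsilon}v^2\,dy+\frac1{2\pi}\int_{|y|>\varepsilon}\frac{m^2}{|y|^2}\,dy+o(1)=\ell_\varepsilon+2\int\mu V+o(1)=\ell_\varepsilon-1+o(1).
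\]
Take $f_\varepsilon=F_\varepsilon/\|F_\varepsilon\|$.
\end{proof}

The lemma says that $\varepsilon^4\exp(2\W f_\varepsilon(\varepsilon x,\varepsilon\xi))\to K_*\mu(x)\mu(\xi)$ locally uniformly. Let $z_0$ be a density point of $\Omega$ and $Q\subset\R^4$ a ball centred at $0$. By covariance,
\begin{equation}\label{eq:lower}
\int_{\Omega\cap(z_0+\varepsilon Q)}e^{2\W(\pi(z_0)f_\varepsilon)}\,dz\longrightarrow K_*\int_Q\mu\otimes\mu,
\end{equation}
and $\W(\pi(z_0)f_\varepsilon)=\ell_\varepsilon+O_Q(1)$ on $z_0+\varepsilon Q$.

\begin{proof}[Proof of Theorem \ref{thm:MT}]
Let $f$ be simple with $\|f\|\le1$. By Lemma \ref{lem:fact}, $|\W f|\le(Nf)^2$. On $\{Nf>2\}$ we apply Corollary \ref{cor:exp}. On the complement $|\W f|\le4$, so the integrand is at most $C|\W f|^2$, and $\|\W f\|\le1$. This proves the inequality. Since $\int_\Omega|\W f|\le|\Omega|^{1/2}$, it follows that $\M_\Omega<\infty$. Optimality follows from \eqref{eq:lower}, because $\ell_\varepsilon\to\infty$.
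\end{proof}

\subsubsection{Two sharp one-parameter inequalities}

For a unit vector $\omega\in L^2(S^1)$ put $G_\omega(r\theta)=\omega(\theta)/r$. Then
\begin{equation}\label{eq:dual}
\langle Xf(z),\omega\rangle=\langle f,\pi(z)G_\omega\rangle .
\end{equation}
Let $P_r$ be the nearest-point projection of $\mathbb C$ onto the closed disc of radius $r$ about $0$. For $s<t$ define the truncation
\[
G_\omega^{s,t}=P_{e^{-s}}G_\omega-P_{e^{-t}}G_\omega .
\]
It has the phase of $G_\omega$ and modulus $(\min(|G_\omega|,e^{-s})-e^{-t})_+=G^{s,t}_{|\omega|}$. The set $\{|G_\omega|>e^{-u}\}$ has measure $e^{2u}/2$ for every $\omega$. Consequently
\begin{equation}\label{eq:norms}
\|G_\omega^{s,t}\|^2=t-s-1+e^{s-t},\qquad\|G_\omega-P_{e^{-s}}G_\omega\|_1=e^s/2 .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $\omega,\omega'$ be unit vectors, and let $S$ be a translation or a modulation. Then
\begin{enumerate}
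\item $\|G_\omega^{s,t}-G_{\omega'}^{s,t}\|\le C(1+t-s)^{1/2}\|\omega-\omega'\|$;
\item $(t-s)^{1/2}\|\omega-\omega'\|\le C\bigl(1+\|SG_\omega^{s,t}-G_{\omega'}^{s,t}\|\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b,b'\in\mathbb C$ and $m=\max(|b|,|b'|)$ one has $|P_rb-P_rb'|\le2|b-b'|\min(1,r/m)$. At the point $r\theta$, write $r=e^u\max(|\omega(\theta)|,|\omega'(\theta)|)$. The difference in (i) vanishes there if $u>t$, and is otherwise at most $4r^{-1}|\omega(\theta)-\omega'(\theta)|\min(1,e^{u-s})$. Integration gives (i).

For (ii), let $g$ be the restriction of $G_\omega$ to $\{e^{-t}\le|G_\omega|\le e^{-s}\}$, and define $g'$ from $\omega'$ in the same way. Then $\|g-G_\omega^{s,t}\|\le1$ and $\|g'-G_{\omega'}^{s,t}\|\le1$, so it suffices to work with $\Delta=\|Sg-g'\|$.

One of the dilations $D\in\{D_2,D_{1/2}\}$ satisfies $DS=S^2D$. Moreover $\|Dg-g\|^2$ and $\|Dg'-g'\|^2$ are at most $2\log2$. Thus
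\[
\|Sg-g\|=\|S^2g-Sg\|\le\|S^2(g-Dg)\|+\|D(Sg-g')\|+\|Dg'-g'\|+\|g'-Sg\|\le2\Delta+C,
\]
and so $\|g-g'\|\le3\Delta+C$.

Consider a ray on which $|\omega(\theta)|\ge|\omega'(\theta)|$. For $e^s\le r/|\omega(\theta)|\le e^t$, the quantity $r|g-g'|$ equals either $|\omega-\omega'|$ or $|\omega|$, so it is at least $|\omega-\omega'|/2$. The other rays are symmetric. Hence $\|g-g'\|^2\ge\frac14(t-s)\|\omega-\omega'\|^2$.
\end{proof}

\begin{lemma}\label{lem:steiner}
Let $\chi\ge0$ be even and nonincreasing on $(0,\infty)$. For nonnegative $\rho_1,\rho_2,\rho_3\in L^1(\R^2)$, the integral
\[
\iiint\rho_1(\xi)\rho_2(\xi')\rho_3(w)\,\chi\bigl(w\cdot(\xi-\xi')\bigr)\,d\xi\,d\xi'\,dw
\]
does not decrease when each $\rho_i$ is replaced by $\rho_i^*$.
\end{lemma}

\begin{proof}
By the layer-cake formula we may assume that all four functions are indicators. Rotating $\rho_3$ by a right angle replaces the argument of $\chi$ by $\det(\xi-\xi',w)$. Fix any positively oriented orthonormal basis, and freeze the first coordinates of $\xi,\xi',w$. The determinant is then a linear form in the three second coordinates. By (F2), a simultaneous Steiner symmetrization does not decrease the integral. Since $\chi\le1$, the integral is continuous in $L^1$ with respect to the $\rho_i$, and we may pass to the limiting discs.
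\end{proof}

\begin{proposition}\label{prop:onofri}
Fix $\Lambda\ge1$. Let $|A|\le\Lambda e^{2j}$ and $|B|\le\Lambda e^{-2k}$. As $L\to\infty$, uniformly in $j,k,A,B$, in $h\in L^2(\R^2)$ and in the unit vector $\omega$,
\begin{align}
\int_A\exp\bigl(-2\|h-T_xG_{|\omega|}^{j-2L,\,j+2L}\|^2\bigr)\,dx&\le(8+o(1))\,e^{2(j-2L)},\label{eq:I}\\
\int_B\exp\bigl(-2\|h-M_\xi G_\omega^{k-2L,\,k+2L}\|^2\bigr)\,d\xi&\le(2e^{4-2\gamma}+o(1))\,e^{-2(k+2L)}.\label{eq:II}
\end{align}
\end{proposition}

\begin{proof}
Both integrals have the form $Z=\int\exp(-2\|h-g_x\|^2)\,dx$, taken over a set that we may assume has positive measure. Let $\rho$ be the integrand divided by $Z$, extended by zero. It is a bounded probability density. The mean minimizes the mean square distance, so
\begin{equation}\label{eq:gibbs}
\log Z=-2\int\rho\,\|h-g_x\|^2-\int\rho\log\rho\le-\iint\rho(x)\rho(x')\|g_x-g_{x'}\|^2-\int\rho\log\rho .
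\end{equation}

\smallskip\noindent\textbf{Step 1.} \textit{Translations.}
After a dilation we may assume $j+2L=0$. Then $g_x=T_xg$ with $g=G_{|\omega|}^{-4L,0}$, and $|A|\le\Lambda e^{-4L}$. The double integral in \eqref{eq:gibbs} equals $2\|g\|^2-2\|\rho*g\|^2$. We have $g^*\le\bar g$, where $\bar g(y)=((2\pi)^{-1/2}|y|^{-1}-1)_+$. Hence, by (F2),
\[
\|\rho*g\|^2\le\iint\rho^*(x)\rho^*(x')\,(\bar g*\bar g)(x-x').
\]
Formula \eqref{eq:ell} with $R=(2\pi)^{-1/2}$ gives, as $x\to0$,
\[
\bar g*\bar g(x)=\log\frac{4R}{|x|}+\int_0^1\bigl((1-r)^2-1\bigr)\frac{dr}r+o(1)=-\log|x|+\frac12\log\frac8\pi-\frac32+o(1).
\]
The support of $\rho^*$ shrinks to the origin as $L\to\infty$, and $\rho^*$ has the same entropy as $\rho$. Using \eqref{eq:norms} and (F3), we conclude that
\[
\log Z\le-2(4L-1)+\log\frac8\pi-3+(1+\log\pi)+o(1)=-8L+\log8+o(1).
\]

\smallskip\noindent\textbf{Step 2.} \textit{Modulations.}
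Now we may assume $k+2L=0$. Then $g_\xi=M_\xi g$ with $g=G_\omega^{-4L,0}$, and $|B|\le\Lambda e^{4L}$. Put $q=e^{-4L}$. For $q|\omega(\theta)|\le r\le|\omega(\theta)|$ we have $|g(r\theta)|=|\omega(\theta)|/r-1$. Therefore
\[
\|M_\xi g-g\|^2\ge2\int_{S^1}|\omega|^2\,\Psi\bigl(2\pi|\omega||\xi\cdot\theta|\bigr)\,d\theta,\qquad\Psi(b)=\int_q^1(1-r)^2(1-\cos br)\,\frac{dr}r .
\]
We claim that for $L\ge3$ and $b>0$,
\begin{equation}\label{eq:Psi}
\Psi(b)\ge\min(\log b,3L)+\gamma-\tfrac32-e^{-2L}.
\end{equation}
To see this, note that
\[
\int_0^1(1-r)^2(1-\cos br)\,\frac{dr}r=\log b+\gamma-\frac32+2\int_b^\infty\frac{1-\cos\sigma}{\sigma^3}\,d\sigma ,
\]
since the two sides have the same derivative and their difference vanishes at infinity. Thus $\Psi(b)\ge\log b+\gamma-\frac32-b^2q^2/4$. This proves \eqref{eq:Psi} for $b\le e^{3L}$. The right side increases for $b\le1/q$, so \eqref{eq:Psi} holds up to $b=1/q$. For $b\ge1/q$, the second mean value theorem bounds the cosine term in $\Psi$ by $2/(bq)\le2$. Hence $\Psi(b)\ge4L-\frac72$, which proves the claim.

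Let $\Sigma=\{r\theta:0<r<|\omega(\theta)|\}$, a set of measure $1/2$. Since $2\int_0^1r\log r\,dr=-\frac12$, Jensen's inequality on each ray gives
\[
\int_{S^1}|\omega|^2\min\bigl(\log(2\pi|\omega||\xi\cdot\theta|),3L\bigr)\,d\theta\ge2\int_\Sigma\min\bigl(\log(2\pi|w\cdot\xi|)+\tfrac12,3L\bigr)\,dw .
\]
The last integrand is $3L-\chi(w\cdot\xi)$, with $\chi$ as in Lemma \ref{lem:steiner}. In the resulting lower bound for the double integral in \eqref{eq:gibbs} we may therefore replace $\rho$ by $\rho^*$, and $\Sigma$ by the disc $\Sigma^*$ of radius $(2\pi)^{-1/2}$.

The support of $\rho^*$ has diameter $O(e^{2L})$. For large $L$ the truncation at $3L$ is thus inactive. Also
\[
2\int_{\Sigma^*}\bigl(\log(2\pi|w\cdot\xi|)+\tfrac12\bigr)\,dw=\log|\xi|+\tfrac12\log\tfrac\pi2 .
\]
Hence the double integral in \eqref{eq:gibbs} is at least
\[
2\iint\rho^*(\xi)\rho^*(\xi')\log|\xi-\xi'|+\log\frac\pi2+2\gamma-3-2e^{-2L}.
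\]
By (F3), $\log Z\le\log2+4-2\gamma+2e^{-2L}$.
\end{proof}

\subsubsection{The concentration level}

We first treat a single box on which $(Nf)^2$ is close to its largest possible size.

\begin{proposition}\label{prop:box}
For all $\Lambda\ge1$ and $\eta>0$ there is $n_0$ with the following property. Let $f$ be simple with $\|f\|\le1$, and let $E$ be a $(\Lambda,j,k)$-box with $n=k-j\ge n_0$. Suppose that
\[
|(Nf)^2-n|\le\Lambda\quad\text{on }E,\qquad\sqrt n\,U_{mm}\le\Lambda\quad\text{for all }m\in\Z .
\]
Then $\int_Ee^{2(Nf)^2}\le K_*+\eta$.
\end{proposition}

\begin{proof}
Let $L$ be a large integer and $n>4L$. In this proof $C$ may depend on $\Lambda$, and $C_L$ on $\Lambda$ and $L$. Put
\[
s=j-2L,\qquad s'=j+2L,\qquad t'=k-2L,\qquad t=k+2L .
\]

\smallskip\noindent\textbf{Step 1.} \textit{Removing the extreme levels of $f$.}
Write $\sqrt nf=F_-+F+F_+$, where the three terms collect the summands $\sqrt n\,c_ig_i$ with $u_i\le j-L$, with $j-L<u_i\le k+L$, and with $u_i>k+L$. By \eqref{eq:U},
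\[
\sqrt n\sum_ic_ie^{u_i}e^{-|u_i-m|/3}\le\Lambda\qquad\text{for all }m\in\Z .
\]
We use this with $m=j-L$ and $m=k+L$. For the middle term it gives
\begin{equation}\label{eq:F}
\|F\|_\infty\le\Lambda e^{L-j},\qquad\|F\|_1\le\Lambda e^{k+L}.
\end{equation}
Also $\|F\|^2\le n$, because $|F|\le\sqrt n|f|$. For the other two terms, Lemma \ref{lem:ray} gives
\[
\|\sup_\xi NF_-\|_{L^6_x}\le Ce^{(j-L)/3},\qquad\sup_x\|NF_+\|_{L^6_\xi}\le Ce^{-(k+L)/3}.
\]
As $E$ is a box, $\int_E(NF_-+NF_+)^6\le Ce^{-2n-2L}$. Let $E'$ be the part of $E$ where $NF_-+NF_+\le e^{-L/6}$. Then $|E\setminus E'|\le Ce^{-2n-L}$, and so
\begin{equation}\label{eq:bad}
\int_{E\setminus E'}e^{2(Nf)^2}\le Ce^{-L}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \textit{Completing the square.}
For $z\in E'$ choose a unit vector $\omega_z$ with $\langle XF(z),\omega_z\rangle=NF(z)$. In \eqref{eq:dual} we replace $G_{\omega_z}$ by $G^{s,t}_{\omega_z}$. By \eqref{eq:norms} and \eqref{eq:F} the error is at most $\|F\|_\infty e^s+\|F\|_1e^{-t}\le Ce^{-L}$. Thus
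\[
\sqrt n\,Nf(z)\le\operatorname{Re}\langle F,\pi(z)G^{s,t}_{\omega_z}\rangle+Ce^{-L/6}.
\]
Next, $(Nf)^2=2\sqrt n\,Nf-n+(Nf-\sqrt n)^2$, and the last term is at most $\Lambda^2/n$ on $E$. Using $\|F\|^2\le n$ and \eqref{eq:norms}, we obtain
\begin{equation}\label{eq:square}
Nf(z)^2\le t-s-1-\|F-\pi(z)G^{s,t}_{\omega_z}\|^2+Ce^{-L/6}+C/n .
\end{equation}
Since $Nf(z)^2\ge n-\Lambda$ and $t-s=n+4L$, it follows that
\begin{equation}\label{eq:close}
\|F-\pi(z)G^{s,t}_{\omega_z}\|\le C_L\qquad(z\in E').
\end{equation}

\smallskip\noindent\textbf{Step 3.} \textit{The angular profile is almost constant.}
We may assume $E'\ne\emptyset$. Fix $z^0\in E'$, and fix a point $z^x\in E'$ in each nonempty slice. Let $z=(x,\xi)\in E'$.

Compare \eqref{eq:close} at $z$ and at $z^0$, and take absolute values to remove the modulations. Lemma \ref{lem:rigid}(ii) then applies with a translation. Comparing at $z$ and at $z^x$, the translations agree, and the lemma applies with a modulation. We get
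\begin{equation}\label{eq:const}
\bigl\||\omega_z|-|\omega_{z^0}|\bigr\|+\|\omega_z-\omega_{z^x}\|\le C_Ln^{-1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 4.} \textit{Separating $x$ from $\xi$.}
Let $r_1=e^{-s'}-e^{-t}$ and $r_2=e^{-t'}-e^{-t}<r_1$. Projections onto convex sets are firmly nonexpansive, and $P_{r_2}=P_{r_2}P_{r_1}$. Therefore
\[
|b-b'|^2\ge|(1-P_{r_1})b-(1-P_{r_1})b'|^2+|P_{r_2}b-P_{r_2}b'|^2\qquad(b,b'\in\mathbb C).
\]
These maps commute with $\pi(z)$. They satisfy $(1-P_{r_1})G_\omega^{s,t}=G_\omega^{s,s'}$ and $P_{r_2}G_\omega^{s,t}=G_\omega^{t',t}$. With $h_1=|(1-P_{r_1})F|$ and $h_2=P_{r_2}F$, we deduce
\[
\|F-\pi(z)G^{s,t}_{\omega_z}\|^2\ge\|h_1-T_xG^{s,s'}_{|\omega_z|}\|^2+\|T_{-x}h_2-M_\xi G^{t',t}_{\omega_z}\|^2 .
\]
Both terms are at most $C_L$ by \eqref{eq:close}, and $s'-s=t-t'=4L$. By \eqref{eq:const} and Lemma \ref{lem:rigid}(i), we may replace $\omega_z$ by $\omega_{z^0}$ in the first term and by $\omega_{z^x}$ in the second, with an error $C_Ln^{-1/2}$. So \eqref{eq:square} becomes
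\[
Nf(z)^2\le t-s-1-\|h_1-T_xG^{s,s'}_{|\omega_{z^0}|}\|^2-\|T_{-x}h_2-M_\xi G^{t',t}_{\omega_{z^x}}\|^2+Ce^{-L/6}+C_Ln^{-1/2}.
\]

\smallskip\noindent\textbf{Step 5.} \textit{Conclusion.}
Multiply by $2$ and exponentiate. Integrate over each slice of $E'$ by \eqref{eq:II}, whose bound does not depend on $x$, and then in $x$ by \eqref{eq:I}. With $o(1)$ referring to $L\to\infty$,
\[
\int_{E'}e^{2(Nf)^2}\le(1+o(1))\,e^{C_Ln^{-1/2}}\cdot e^{2(t-s-1)}\cdot8e^{2s}\cdot2e^{4-2\gamma}e^{-2t}=(1+o(1))\,e^{C_Ln^{-1/2}}K_* .
\]
Add \eqref{eq:bad}, and choose first $L$ and then $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
The supremum is nonincreasing in $H$. It is at least $K_*$ by \eqref{eq:lower}, on letting $Q$ increase to $\R^4$.

For the upper bound it suffices to estimate $\int_{\{(Nf)^2>H\}}e^{2(Nf)^2}$ for simple $f$ with $\|f\|\le1$. Fix $\lambda\ge1$ and let $H\ge100\lambda+4$. The domain of integration is covered by the sets $E_{jk}$ with $U_{jk}^2>H$. By Corollary \ref{cor:exp}, the pairs outside $\mathcal P_\lambda$ contribute at most $Ce^{-\lambda}$.

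By \eqref{eq:Ubound}, each remaining pair has length at least $H-4$, so it is long. If there are any, choose one of them, $(j,k)$, and put $n=k-j$. By Lemma \ref{lem:count}(ii), the union $E^0$ of the remaining sets is a $(\Lambda_0,j,k)$-box on which $(Nf)^2\le n+\Lambda_0$. Here $\Lambda_0$ depends only on $\lambda$.

Choose $\Lambda\ge\max(\Lambda_0,6+10\sqrt\lambda)$ with $\Lambda_0^2e^{-2\Lambda}\le e^{-\lambda}$. The part of $E^0$ where $(Nf)^2<n-\Lambda$ contributes at most $e^{-\lambda}$. By Lemma \ref{lem:count}(i), the rest of $E^0$ satisfies the hypotheses of Proposition \ref{prop:box} once $H$ is large in terms of $\lambda$. Hence the limit is at most $K_*+Ce^{-\lambda}$, and $\lambda$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
For $t\ge0$ we have $t^p\le(p/2e)^pe^{2t}$. The ratio of the two sides tends to $1$ as $p\to\infty$, uniformly for bounded $t-p/2$. For $\|f\|=1$, $p\ge2$ and fixed $H$,
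\[
\int_\Omega|\W f|^p\le H^{p-2}+\Bigl(\frac p{2e}\Bigr)^p\int_{\{|\W f|>H\}}e^{2|\W f|}.
\]
Theorem \ref{thm:level} thus gives $\limsup(2e/p)^pL_{p,\Omega}^p\le K_*$. For the reverse inequality use \eqref{eq:lower}, with $\varepsilon$ determined by $\ell_\varepsilon=p/2$. Taking $p$-th roots gives the expansion.
\end{proof}

\subsection{Proofs of attainment and non-attainment}\label{sec:att}

\begin{lemma}\label{lem:cc}
Let $0<|\Omega|<\infty$, $\|f_n\|\le1$ and $f_n\rightharpoonup f$. If $f=0$, then $\limsup J_\Omega(f_n)\le K_*$. If $f\ne0$, then $e^{2|\W f_n|}\to e^{2|\W f|}$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
We have $f_n\otimes\bar f_n\rightharpoonup f\otimes\bar f$, so $W_\tau(f_n,f_n)\rightharpoonup W_\tau(f,f)$ in $L^2(\R^4)$ for each $\tau$. Dominated convergence gives $\W f_n\rightharpoonup\W f$. The $L^2(\Omega)$ norms converge by Theorem \ref{thm:SST}. Hence $\W f_n\to\W f$ strongly in $L^2(\Omega)$.

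If $f=0$, the set $\{|\W f_n|\le H\}$ contributes $o(1)$ to $J_\Omega(f_n)$ for each fixed $H$. The claim follows from Theorem \ref{thm:level}.

If $f\ne0$, then $\limsup\|f_n-f\|^2\le1-\|f\|^2$. So there are a simple function $g$ and a number $q<1$ with $\|f_n-g\|<q$ for large $n$. By Lemma \ref{lem:ray}, $c=\sup Ng$ is finite. For simple $h$ with $\|h-g\|<q$, put $h'=(h-g)/q$. Then
\[
|\W h|\le(qNh'+c)^2\le q(Nh')^2+c^2/(1-q).
\]
By Corollary \ref{cor:exp}, $\int_\Omega e^{2|\W h|/q}$ is bounded uniformly in $h$. By Fatou's lemma the same bound holds for $h=f_n$ with $n$ large. Vitali's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) The bound $\M_\Omega\ge K_*$ follows from \eqref{eq:lower}. The limit as $|\Omega|\to0$ follows from Theorem \ref{thm:level} and the inequality
\[
J_\Omega(f)\le e^{2H}|\Omega|+\int_{\{|\W f|>H\}}e^{2|\W f|}.
\]
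Suppose $\M_\Omega>K_*$, and let $f$ be a weak subsequential limit of a maximizing sequence. Lemma \ref{lem:cc} shows that $f\ne0$ and $J_\Omega(f)=\M_\Omega$. The map $c\mapsto J_\Omega(cf)$ is strictly increasing for $c>0$, so $\|f\|=1$. The convergence is therefore strong.

\smallskip
(ii) Let $0\le f\in C_c^\infty(\R^2)$. Then $\W f(x,\cdot)$ is the Fourier transform of the test function $y\mapsto\int_0^1f(x+\tau y)f(x-(1-\tau)y)\,d\tau$. Fourier inversion at $y=x$ gives
\[
\|\W f\|_{L^1(\R^4)}\ge\int_0^1\!\!\int_{\R^2}f((1+\tau)x)f(\tau x)\,dx\,d\tau .
\]
For the profile $f_R(y)=|y|^{-1}\one_{1\le|y|\le R}$ of \cite{SST26}, with $R>2$, the right side equals $\pi\log^2(R/2)$, whereas $\|f_R\|^2=2\pi\log R$. Take $R$ large and approximate $f_R$, in $L^2$ and almost everywhere, by nonnegative test functions. By Fatou's lemma we obtain a unit vector $f$ with $\|\W f\|_{L^1(\R^4)}>K_*$. Choose $R_0$ with $\int_{B(0,R_0)}|\W f|>K_*$. The claim follows from covariance and $e^{2t}-1\ge t$.

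\smallskip
(iii) Let $\Omega_0\subseteq\Omega$ be compact and of positive measure. Write $J=J_{\Omega_0}$ and $\varphi_f=(e^{2|\W f|}-1)\one_{\Omega_0}$. For $i\ge0$ put
\[
m_i=K_*+2^{-i}\M_{\Omega_0},\qquad\vartheta_i=(K_*/m_i)^2 .
\]
Then $\vartheta_im_i<K_*$ and $\prod_i\vartheta_i>0$. Fix an orthonormal basis $(e_l)_{l\ge0}$ of $L^2(\R^2)$. Let $\mathcal F_i$ be the set of $f$ in the unit ball such that $J(f)\le m_i$ and
\[
J(f)\ge m_{i+1}\qquad\text{or}\qquad\max_{l\le i}|\langle f,e_l\rangle|\ge2^{-i}.
\]
Every nonzero $f$ in the unit ball lies in some $\mathcal F_i$: use the first alternative if $J(f)>K_*$, and the second otherwise. By Lemma \ref{lem:cc}, no sequence in $\mathcal F_i$ converges weakly to $0$. By the same lemma, $\{\varphi_f:f\in\mathcal F_i\}$ is then relatively compact in $L^1$.

Consider the closed sets $S_{i,\nu}=\{z\in\R^4:\nu z_1\in\Z+[0,\vartheta_i]\}$. As $\nu\to\infty$ we have $\int_{S_{i,\nu}}\varphi\to\vartheta_i\int\varphi$, uniformly for $\varphi$ in compact subsets of $L^1$. Given $\Omega_i$, we can therefore choose $\nu$ so that $\Omega_{i+1}=\Omega_i\cap S_{i,\nu}$ satisfies
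\[
|\Omega_{i+1}|\ge\vartheta_i^2|\Omega_i|\qquad\text{and}\qquad J_{\Omega_{i+1}}(f)<K_*\quad\text{for all }f\in\mathcal F_i .
\]
The set $\Omega'=\bigcap_i\Omega_i$ is compact and has positive measure. We have $J_{\Omega'}(f)<K_*$ for every $f$ in the unit ball, while $\M_{\Omega'}\ge K_*$ by (i).
\end{proof}

\appendix
\section{Born--Jordan quantization of $L\log L$ symbols}\label{sec:quant}

The Born--Jordan operator with symbol $b$ is defined by $\langle\Op(b)f,g\rangle=\int b\,\W(f,g)$. In dimension two, $\Op$ maps $L^q$ boundedly into the operators on $L^2$ for $1<q\le2$ \cite{BDO}, but not for $q=1$ \cite{SST26}. The endpoint is as follows.

\begin{proposition}
There is an absolute constant $C$ such that, whenever $\|b\|_{L^1(\R^4)}=1$,
\[
\|\Op(b)\|_{L^2\to L^2}\le\frac12\int_{\R^4}|b|\log^+|b|+C .
\]
The factor $\frac12$ cannot be lowered.
\end{proposition}

\begin{proof}
Let $f$ be simple with $\|f\|\le1$. On $\{Nf>2\}$ use Young's inequality $2|b|(Nf)^2\le|b|\log^+|b|+e^{2(Nf)^2}$. Corollary \ref{cor:exp} then gives $\int|b|(Nf)^2\le\frac12\int|b|\log^+|b|+C$. For simple $f,g$ in the unit ball, Lemma \ref{lem:fact} yields $|\W(f,g)|\le\frac12((Nf)^2+(Ng)^2)$. So $\int|b\,\W(f,g)|$ obeys the stated bound, which extends to all $f,g$ in the unit ball by Fatou's lemma.

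For optimality let $b_\varepsilon=\one_{\varepsilon Q}/|\varepsilon Q|$, with $Q$ the unit ball of $\R^4$. By Lemma \ref{lem:bubble},
\[
\langle\Op(b_\varepsilon)f_\varepsilon,f_\varepsilon\rangle=\ell_\varepsilon+O(1)=\frac12\int b_\varepsilon\log^+b_\varepsilon+O(1),
\]
and $\ell_\varepsilon\to\infty$ as $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{SST26}
\bibitem[Ada88]{Ada} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, \emph{Ann. of Math.} 128 (1988), 385--398.
\bibitem[Bec93]{Bec} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.
\bibitem[BDO10]{BDO} P. Boggiatto, G. De Donno, A. Oliaro, Time-frequency representations of Wigner type and pseudo-differential operators, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4955--4981.
\bibitem[BLL74]{BLL} H. J. Brascamp, E. H. Lieb, J. M. Luttinger, A general rearrangement inequality for multiple integrals, \emph{J. Funct. Anal.} 17 (1974), 227--237.
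\bibitem[Cai25]{Cai} X. Cai, Affine logarithmic HLS and Beckner-type logarithmic Sobolev inequalities, arXiv:2504.09251.
\bibitem[CL92]{CL} E. Carlen, M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, \emph{Geom. Funct. Anal.} 2 (1992), 90--104.
\bibitem[CC86]{CC} L. Carleson, S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, \emph{Bull. Sci. Math.} 110 (1986), 113--127.
\bibitem[Chr84]{Chr} M. Christ, Estimates for the $k$-plane transform, \emph{Indiana Univ. Math. J.} 33 (1984), 891--910.
\bibitem[Flu92]{Flu} M. Flucher, Extremal functions for the Trudinger--Moser inequality in 2 dimensions, \emph{Comment. Math. Helv.} 67 (1992), 471--497.
\bibitem[HL22]{HL} J. Haddad, M. Ludwig, Affine Hardy--Littlewood--Sobolev inequalities, arXiv:2212.12194.
\bibitem[Lie90]{Lie90} E. H. Lieb, Integral bounds for radar ambiguity functions and Wigner distributions, \emph{J. Math. Phys.} 31 (1990), 594--599.
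\bibitem[Lio85]{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.
\bibitem[Mos71]{Mos} J. Moser, A sharp form of an inequality by N. Trudinger, \emph{Indiana Univ. Math. J.} 20 (1971), 1077--1092.
\bibitem[NRT21]{NRT} F. Nicola, J. L. Romero, S. I. Trapasso, On the existence of optimizers for time-frequency concentration problems, arXiv:2112.09675.
\bibitem[OS82]{OS} D. M. Oberlin, E. M. Stein, Mapping properties of the Radon transform, \emph{Indiana Univ. Math. J.} 31 (1982), 641--650.
\bibitem[SST25]{SST25} F. Stra, E. A. T. Svela, S. I. Trapasso, On the existence of optimizers for nonlinear time-frequency concentration problems: the Wigner distribution, arXiv:2510.18683.
\bibitem[SST26]{SST26} F. Stra, E. A. T. Svela, S. I. Trapasso, On the existence of optimizers for nonlinear time-frequency concentration problems: the Born--Jordan distribution, arXiv:2605.10535.
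\bibitem[ST26]{ST26} E. A. T. Svela, S. I. Trapasso, A quantum harmonic analysis approach to nonlinear time-frequency concentration, arXiv:2605.28786.
\bibitem[Tru67]{Tru} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.
\bibitem[Wan26]{Wan26} Y. Wang, Endpoint bounds for the Born--Jordan distribution, arXiv:2609.08922.
\end{thebibliography}

\end{document}
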